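\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\cF}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Haar}{Haar}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\GaL}{\Gamma\mathrm L}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
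\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title{The classification of arc-transitive dihedrants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dihedrant is a Cayley graph of a dihedral group. Arc-transitive circulants were classified by Kov\'acs and by Li two decades ago, but the corresponding problem for dihedrants has been solved only under restrictions on the order, the valency or the group action. In this paper, we solve it without restrictions, using the classification of finite simple groups. Up to replacing each vertex by a set of twins, a connected arc-transitive dihedrant is of one of two kinds. Either it is a cyclic Haar graph whose connection set is the sum of an orbit of an affine group and of sets from an explicit list, or it is a direct product of complete graphs and a normal Cayley graph of $\Z_a$ or $\Z_a\times\Z_2$.

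As consequences, we determine all edge-transitive cyclic Haar graphs and all flag-transitive cyclic configurations, and we show that every non-bipartite connected arc-transitive dihedrant is a Cayley graph of an abelian group.

\medskip
\noindent{\it Keywords}: dihedrant, arc-transitive graph, cyclic Haar graph, Singer cycle.

\noindent{\it MSC (2020)}: 05E18, 20B25, 05C25, 05B30.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a finite simple graph. An \emph{arc} of $\Gamma$ is an ordered pair of adjacent vertices, and $\Gamma$ is \emph{arc-transitive} if $\Aut(\Gamma)$ is transitive on arcs. The graph is a \emph{circulant} if $\Aut(\Gamma)$ contains a regular cyclic subgroup, and a \emph{dihedrant} if it contains a regular subgroup
\[
D=\la\sigma,\iota\mid \sigma^n=\iota^2=(\sigma\iota)^2=1\ra,\qquad n\ge1.
\]
If no edge lies inside an orbit of $\sigma$, then $\Gamma$ is a \emph{cyclic Haar graph} $\Haar(\Z_n,S)$, cf.\ \cite{HMP}. This graph has vertex set $\Z_n\times\{0,1\}$, and $(x,0)$ is adjacent to $(y,1)$ when $x-y\in S$.

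Kov\'acs \cite{Kov04} and Li \cite{Li05} classified the arc-transitive circulants. The classification of arc-transitive dihedrants is the next case, and it has been approached through special classes. These include valency three \cite{MP}, the non-normal graphs of valency four \cite{KKM}, the $2$-arc-transitive graphs \cite{Mar,DMM}, the locally primitive graphs \cite{Pan}, the case where $n$ is an odd prime power \cite{Kov13}, and the graphs with a quasiprimitive or bi-quasiprimitive group \cite{SLZ}. The closest general result known to us is that of Devillers, Giudici and Jin \cite{DGJ}. They list the basic normal quotients of arc-transitive bicirculants, but the graphs lying over these quotients are not determined there.

Recently, Feng, Hollmann, Li and Xiang \cite{FHLX} classified the irreducible cyclic codes that have automorphisms other than the affine ones. Their idea is to follow a given cyclic subgroup through the structure theory of its unknown overgroup. Each reduction step then becomes a construction, and the almost simple groups that remain are identified by the classification of primitive groups with a regular cyclic subgroup. We carry this plan over to dihedrants, with the generalized Fitting subgroup in place of Aschbacher's theorem. Our main result is the following, where $\Sigma[\overline{K_b}]$ is obtained from $\Sigma$ by replacing every vertex with $b$ vertices having the same neighbors.

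\begin{thm}\label{thm_main}
A connected graph of even order is an arc-transitive dihedrant if and only if it is isomorphic to $\Sigma[\overline{K_b}]$ for some $b\ge1$, where either $\Sigma$ is obtained from Examples~\ref{exa_complete}--\ref{exa_14} by Construction~\ref{con_sum}, or $\Sigma$ is one of the graphs in Construction~\ref{con_prod}.
\end{thm}

Example~\ref{exa_trace} and Construction~\ref{con_sum} are the counterparts of the $\GL_m(q)$ example and of the extension and tensor-product constructions of \cite{FHLX}. The theorem of \cite{FHLX} itself is not used. The new difficulty is that $\sigma$ has two orbits, which need not be blocks of $\Aut(\Gamma)$. In that case we construct a regular abelian group of automorphisms. Part of this argument takes place in the centralizer algebra, as in Wielandt's treatment of primitive groups with a regular dihedral subgroup \cite[\S25]{Wie}.

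The paper is arranged as follows. Section~\ref{sec_prelim} fixes notation and collects the group theory that we need. Section~\ref{sec_examples} presents four families of examples and two constructions. In Section~\ref{sec_normal} we study normal subgroups of the automorphism group, and in Section~\ref{sec_proof} we prove Theorem~\ref{thm_main}. Section~\ref{sec_app} gives applications, and the last section lists some open problems.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notation}
Two distinct vertices are \emph{twins} if they have the same neighbors. In the direct product $\Gamma\times\Gamma'$, two pairs are adjacent if they are adjacent in both coordinates. For an abelian group $W$ and a subset $T=-T$ of $W\setminus\{0\}$, we write $\Cay(W,T)$ for the Cayley graph. It is \emph{normal} if $W$ is normal in its automorphism group.

If a group $X$ acts on $\Omega$, then $\Omega/X$ is the set of its orbits, and $X_B$ is the stabilizer of a point or subset $B$. We write $Z(X)$, $X'$ and $O_p(X)$ for the center, the derived group and the largest normal $p$-subgroup of $X$. If $X$ is abelian, then $X_2$ is its Sylow $2$-subgroup.

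\subsection{Group theoretic results}
A \emph{component} of $X$ is a quasisimple subnormal subgroup. It centralizes every normal subgroup that does not contain it. The product $F^*(X)$ of the components and the groups $O_p(X)$ contains its own centralizer. We also use coprime action and Thompson's $P\times Q$ lemma: if $P\times P_1$ acts on a $2$-group $Q$, where $P$ is a $2$-group and $|P_1|$ is odd, and if $P_1$ centralizes $C_Q(P)$, then $P_1$ centralizes $Q$. See \cite{KS} for these facts, and \cite{ATLAS} for Schur multipliers and the properties of individual groups. The next three theorems depend on the classification of finite simple groups.

\begin{thm}[\cite{Jones}, see also \cite{LP}]\label{thm_cyclic}
A primitive group of degree $m$ containing an $m$-cycle is a subgroup of $\AGL_1(m)$ with $m$ prime, or is $S_4$, or is almost simple with socle $A_m$, $\PSL_d(q)$ with $m=(q^d-1)/(q-1)$, $\PSL_2(11)$ or $M_{11}$ with $m=11$, or $M_{23}$ with $m=23$. For $\PSL_d(q)$ the cycle generates a Singer subgroup of $\PGL_d(q)$, unless $(d,q)=(2,8)$ and the cycle lies outside the socle.
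\end{thm}

\begin{thm}[\cite{Li06,SLZ}]\label{thm_dihedral}
A primitive group of degree $m$ that contains a regular dihedral subgroup is affine, or is almost simple with socle $A_m$, $\PSL_2(q)$ with $m=q+1$, or $M_m$ with $m\in\{12,22,24\}$.
\end{thm}

\begin{thm}[\cite{Kov04,Li05}]\label{thm_circ}
A connected arc-transitive circulant without twins is complete, or is a normal Cayley graph of a cyclic group, or is $K_m\times\Sigma$ for a smaller connected arc-transitive circulant $\Sigma$ of order prime to $m$.
\end{thm}

\begin{lemma}\label{lem_cycle}
Let $X$ be a nonabelian socle in Theorem~\ref{thm_cyclic}, and suppose that the $m$-cycle $c$ is inverted in $\Aut(X)$. Then $X\ne M_{11},M_{23}$, the group $\la c\ra$ is self-centralizing in $\Aut(X)$, and it is a Singer subgroup when $X=\PSL_d(q)$. If $c$ is inverted by a permutation normalizing $X$, then $X=A_m$, or $X=\PSL_2(q)$ with $m=q+1$.
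\end{lemma}
\begin{proof}
In $M_{11}$, $M_{23}$ and $\PSL_2(11)$ the cycle is not conjugate to its inverse. The first two groups have no outer automorphisms, and those of the third change the action. Also $\la c\ra$ is self-centralizing in $\PGL_2(11)$. For $\PSL_2(8)$ the outer automorphism group has order $3$, so $c\in X$.

A regular cyclic group is self-centralizing in $S_m$, and the exceptional automorphisms of $A_6$ move the class of $6$-cycles. It remains to treat $\PSL_d(q)$ with $d\ge3$ and $q=p^f$. The normalizer of a Singer subgroup acts on it by the exponents $p^i$ inside $\mathrm P\GaL_d(q)$, and by the exponents $-p^i$ outside. Now $-1$ is not a power of $p$ modulo $m$, because $p$ has order $df$ and $m>q^{d/2}+1$. Both remaining claims follow.
\end{proof}

\begin{lemma}\label{lem_cover}
Let $E$ be a transitive quasisimple group which induces one of the simple groups of Theorems~\ref{thm_cyclic} and \ref{thm_dihedral} on a system of $m$ blocks. Suppose that $E_B$ induces a regular cyclic group of order $r>1$ on the block $B$. Then one of the following holds.
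\begin{enumerate}
\item $E$ is the group induced by $\SL_d(q)$ on $(\F_q^d\setminus\{0\})/\mu$, where $\mu$ has index $r$ in $\F_q^*$. Its normalizer in the symmetric group is $\GaL_d(q)/\mu$.
\item $(E,rm)$ is $(\PSL_3(2),14)$, $(3.A_6,18)$, $(M_{11},22)$ or $(2.M_{12},24)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A point stabilizer is the kernel of an epimorphism $\lambda:E_B\to\Z_r$ that is injective on $Z(E)$. The transfer of $\lambda$ to the perfect group $E$ is trivial, so $|Z(E)|$ divides $m$. This excludes the exceptional multipliers of $\PSL_d(q)$, the odd part of the multiplier of $A_7$, the group $\SL_2(11)$ when $m=11$, and all proper covers of $M_{22}$ except $2.M_{22}$. The last group has no sum of faithful irreducible characters of degree $22$. A central involution of a cover of $A_m$ lies in the derived group of the preimage of $A_4$, so it would be killed by $\lambda$.

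For $A_m$ with $m\ge6$, for $M_{12}$, $M_{22}$, $M_{23}$, $M_{24}$, and for $\PSL_2(11)$ of degree $11$, the point stabilizer is perfect. Then $r=|Z(E)|$, which leaves $3.A_6$ and $2.M_{12}$. For $M_{11}$ and $\PSL_3(2)$ the point stabilizer has abelianization of order $2$. In the other groups $\SL_d(q)$, the abelianization of the stabilizer of a $1$-space is given by its action on that space, which yields the action in (1). The normalizer induces a subgroup of $\mathrm P\GaL_d(q)$ on the blocks, and the kernel is the centralizer $\F_q^*/\mu$.
\end{proof}

\begin{lemma}\label{lem_affine}
If $\AGL_d(p)$, with $p$ prime, contains a regular cyclic subgroup, then $d=1$ or $p^d=4$. If it contains a regular dihedral subgroup, then $p^d\in\{2,4,8\}$.
\end{lemma}
\begin{proof}
Embed $\AGL_d(p)$ in $\GL_{d+1}(p)$. An element of order $p^a$ has a Jordan block of size greater than $p^{a-1}$. This proves everything except that the dihedral group of order $16$ does not occur. In that case we may identify the affine space with the $16$ units of $\F_2[x]/(x-1)^5$, and the element of order $8$ with multiplication by $x$. An involution inverting it has the form $u\mapsto c\bar u$ with $c\bar c=1$, where $\bar x=x^{-1}$. The homomorphism $c\mapsto c\bar c$ is trivial on $x$ but not on $1+x+x^2$, so its kernel is $\la x\ra$. Hence the involution preserves the orbit $\la x\ra$, and the group is intransitive.
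\end{proof}

\section{Examples of arc-transitive dihedrants}\label{sec_examples}

Each of the following examples consists of a cyclic group $L$, a subgroup $Z$ of index $m$, a subset $\Delta\subseteq L$, and a group $E$ normalized by $L$. The group $EL$ centralizes $Z$, preserves the two parts of $\Haar(L,\Delta)$, and is transitive on its edges.

\begin{example}[Complements of a point]\label{exa_complete}
Let $L=\Z_m$ with $m\ge4$, $Z=0$, $\Delta=L\setminus\{0\}$ and $E=A_m$.
\end{example}

\begin{example}[Trace sets]\label{exa_trace}
Let $d\ge2$, $(d,q)\ne(2,2)$ and $\mu\le\F_q^*$. Put $L=\F_{q^d}^*/\mu$ and $Z=\F_q^*/\mu$, and let $\Tr$ be the trace from $\F_{q^d}$ to $\F_q$. Let $\Delta$ be the image in $L$ of $\{x:\Tr(x)=1\}$. If $d\ge3$ and $Z$ is trivial, we may instead take the image of $\{x\ne0:\Tr(x)=0\}$. Here $EL=\GL_d(q)/\mu$ acts on the vectors $x$ and on the linear forms $x\mapsto\Tr(x/y)$, and $E$ is the image of $\SL_d(q)$. These are the classical relative difference sets and the Singer difference sets.
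\end{example}

\begin{example}[The biplane on eleven points]\label{exa_11}
Let $L=\Z_{11}$, $Z=0$ and $E=\PSL_2(11)$. Let $\Delta$ be $\{1,3,4,5,9\}$ or its complement.
\end{example}

\begin{example}[A double cover, cf.\ \cite{KKM}]\label{exa_14}
Let $L=\Z_{14}$, $Z=\{0,7\}$, $\Delta=\{0,1,9,11\}$ and $E=\PSL_3(2)$. The group $EL=E\times Z$ acts on the cosets in $E$ of the two classes of subgroups $A_4$. These coset spaces are double covers of the points and of the lines of the Fano plane.

The stabilizer of two points, or of a flag, meets the two corresponding groups $A_4$ in different subgroups. The stabilizer of an antiflag meets them in the same subgroup. So a vertex stabilizer has orbits of sizes $1,1,12$ on its own part, and $6,4,4$ on the other part. An orbit of size $4$ is invariant under the multiplier $9$, so it is a translate of $\{0,x,9x,11x\}$. Here $x$ is odd, since otherwise the perfect group $E$ would permute two connected components transitively. So the orbit is $\Delta$, up to a translation and an automorphism of $L$.
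\end{example}

In each example, the image of $\Delta$ in $L/Z$ is a difference set whose size differs from that of its complement. We now give the two constructions.

\begin{construction}[Sum method]\label{con_sum}
Take $k\ge0$ examples $(L_i,Z_i,\Delta_i)$ as above with pairwise coprime indices $m_i$. Let $n$ be a multiple of $m_1\cdots m_k$, and put $Y=m_1\cdots m_k\Z_n$. Embed each $L_i$ in $\Z_n$, and assume that $L_i\cap Y=Z_i$. Let $M$ be a group of permutations $x\mapsto ex+b$ of $\Z_n$ with $b\in Y$ and $e\Delta_i=\Delta_i$ for all $i$. Let $T$ be the $M$-orbit of $0$, and put
\[
S=T+\Delta_1+\cdots+\Delta_k .
\]
Then $\Sigma=\Haar(\Z_n,S)$ is arc-transitive.
\end{construction}
\begin{proof}
Put $C_i=m_i\Z_n$. Then $\Z_n=L_i+C_i$ and $L_i\cap C_i=Z_i$, and $C_i$ contains $Y$ and all $L_j$ with $j\ne i$. Since $E_iL_i$ centralizes $Z_i$, its action extends to each part of $\Sigma$ by $g(\ell+c)=g(\ell)+c$ for $\ell\in L_i$ and $c\in C_i$. It preserves $\Haar(\Z_n,\Delta_i+c)$ for every $c\in C_i$, and hence preserves $\Sigma$. Its stabilizer of $(0,1)$ is transitive on each set $(\Delta_i+c)\times\{0\}$. The maps $(x,0)\mapsto(ex+b,0)$, $(y,1)\mapsto(ey,1)$ given by $M$ also preserve $\Sigma$ and fix $(0,1)$. So the stabilizer of $(0,1)$ is transitive on its neighbors. Finally, $\Sigma$ is a dihedrant, so it is vertex-transitive.
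\end{proof}

\begin{construction}[Direct-product method]\label{con_prod}
Let $W=\Z_{m_1}\times\cdots\times\Z_{m_k}\times W_0$ be an abelian group having a cyclic subgroup of index at most $2$, where $k\ge0$ and $m_i\ge2$. Let $T=-T$ be an orbit on $W_0\setminus\{0\}$ of a subgroup of $\Aut(W_0)$. Then
\[
\Sigma=K_{m_1}\times\cdots\times K_{m_k}\times\Cay(W_0,T)
\]
is a Cayley graph of $W$, and it is arc-transitive because all its factors are. The last factor is omitted if $W_0$ is trivial.
\end{construction}

\section{Normal subgroups of the automorphism group}\label{sec_normal}

Throughout this section, $\Gamma$ is a connected arc-transitive dihedrant \textbf{without twins}, with vertex set $\Omega$, and $G=\Aut(\Gamma)$. Let $C=\la\sigma\ra$, with orbits $\Omega_0$ and $\Omega_1$. We call the elements of $D\setminus C$ reflections, and we write $z$ and $\rho$ for elements of $C$ of orders $2$ and $4$ when they exist.

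Blocks are blocks of $G$. The group $D_B$ is regular on a block $B$, and $C_B$ fixes every block of the system. There are two possibilities. Either $D_B\le C$, and the blocks are the orbits of $C_B$; we call this \emph{cyclic type}. Or $D_B$ contains reflections, each block consists of two orbits of $C_B$, and $C$ is transitive on the blocks; we call this \emph{dihedral type}.

The following observations are immediate from arc-transitivity and connectedness.

\begin{lemma}\label{lem_twin}
\begin{enumerate}
\item There is no partition of $\Omega$ into classes of size greater than $1$ such that, for every arc $(u,v)$, the vertex $u$ is adjacent to the whole class of $v$. For a block system, this cannot happen even for one arc.
\item If $N\trianglelefteq G$ and $N_u=N_v$ for some arc $(u,v)$, then $N$ is semiregular.
\end{enumerate}
\end{lemma}

We call $E\trianglelefteq G$ \emph{splitting} if it acts $2$-transitively, with degree $m\ge4$, on each of its orbits, and all these actions are equivalent.

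\begin{lemma}\label{lem_split}
If $E$ is splitting, then $\Gamma=K_m\times\Gamma'$ with $G$ acting coordinatewise, where $\Gamma'$ is the quotient graph on $\Omega/E$ (omitted if $E$ is transitive). A normal subgroup which is $A_m$ with $m\ge4$, $\PSL_2(q)$ with $q\ge3$, $M_{12}$, $M_{22}$ or $M_{24}$, acting naturally on an orbit, is splitting.
\end{lemma}
\begin{proof}
The map $u\mapsto(E_u,Eu)$ identifies $\Omega$ with a product of two $G$-sets. Adjacent vertices have different stabilizers by Lemma~\ref{lem_twin}(2), so $2$-transitivity gives the first claim. Among the listed groups, only $A_6$ and $M_{12}$ have two actions of the given degree. A point stabilizer of one action is transitive in the other, so by Lemma~\ref{lem_twin}(1) adjacent orbits carry equivalent actions.
\end{proof}

\begin{lemma}\label{lem_abelian}
An abelian normal subgroup $N$ of $G$ is semiregular, unless the subgroup generated by its involutions has orbits of size $8$.
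\end{lemma}
\begin{proof}
We may assume that $N$ is an elementary abelian $p$-group. By Lemma~\ref{lem_affine}, we only need to treat orbits of size $p$ or $4$. Suppose that $N$ is not semiregular. By Lemma~\ref{lem_twin}, the orbits have size $4$, and $|N_uv|=2$ for every arc $(u,v)$. If they have cyclic type, then $\rho$ normalizes $N_u$. So $N_uv=\{v,zv\}$ for every arc, contrary to Lemma~\ref{lem_twin}(1).

So the orbits $B_i=\sigma^iB_0$ have dihedral type, and we may assume that $\iota$ fixes $B_0$. Let $\ell_i$ be the group of the four characters of $N$ that factor through its action on $B_i$. Since $S_4$ has only one regular Klein four-group, $\iota$ acts on $B_0$ as an element of $N$. Hence it fixes $\ell_0$ pointwise. If $B_j$ is adjacent to $B_0$, then $\ell_0\cap\ell_j=\{1,\chi\}$ with $\chi\ne1$. We call $\chi$ the label of this pair of blocks.

We claim that $\sigma^i$ fixes $\chi$ whenever $\chi\in\ell_i$. If $\ell_i\ne\ell_0$, then $\sigma^i\iota$ interchanges $\ell_0$ and $\ell_i$ and so fixes $\chi$, which gives the claim. In particular $\sigma^j$ fixes $\chi$. If $\ell_i=\ell_0$, then $\sigma^i\chi\in\ell_0$ is fixed by $\sigma^j$, so it lies in $\ell_j$ and equals $\chi$.

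Thus $|C_\chi|$ is determined by the number of blocks $B_i$ with $\chi\in\ell_i$. By arc-transitivity it is the same for all labels, and so is the subgroup $C_\chi$ of the cyclic group $C$. If $\ell_0$ contained two labels, then $\sigma^j$ would fix both, and $\ell_j=\ell_0$. So each block has a single label. The orbits of its kernel on that block form a partition of $\Omega$ that contradicts Lemma~\ref{lem_twin}(1).
\end{proof}

We shall repeatedly use the fact that a nilpotent permutation group with semiregular center is faithful on each orbit, since a nontrivial kernel would meet the center.

\begin{definition}
Let $W$ be an abelian semiregular subgroup of $G$ containing $C$. A subgroup $E\trianglelefteq G$ is \emph{$W$-basic} if its orbits are those of a cyclic group $L\le W$ such that $W=L\,C_W(E)$, the group $Z=C_L(E)$ is normal in $G$, and $EL$ acts faithfully on an orbit as it does on one part in one of Examples~\ref{exa_complete}--\ref{exa_14}.
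\end{definition}

\begin{proposition}\label{prop_comp}
Every component $E$ of $G$ is normal. It is $C$-basic if its orbits have cyclic type, and it is splitting if they have dihedral type.
\end{proposition}
\begin{proof}
Let $N$ be the normal closure of $E$, let $O$ be an orbit of $N$, and let $B$ be a maximal block properly contained in $O$. Put $Z=C_B$. On the $m$ translates of $B$ in $O$, the group $G_O$ is primitive and contains a regular cyclic or dihedral subgroup. As $N$ is transitive on them, this primitive group is almost simple, and its socle $X$ is induced by a single component of $N$.

The kernel of $G$ on the translates of $B$ contains no component of $N$, so it centralizes $N$. In particular $Z$ centralizes $N$. Since $Z$ has at most two orbits on $B$, the group $N_B$ acts solvably on $B$. So the other components of $N$ are trivial on $O$. By Lemma~\ref{lem_twin}(1), adjacent orbits are moved by the same component. Hence $N=E$.

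Suppose that $B$ has dihedral type. Then $C_O$ induces an $m$-cycle, which is inverted by a reflection in $D_B$. So $X$ is $A_m$ or $\PSL_2(q)$ by Lemma~\ref{lem_cycle}. Apply Lemma~\ref{lem_cover} with $r=2$ to the group induced by $E$ on $O/Z$. We find that $q$ is odd and that $C_O/Z$ is a subgroup of $\GaL_2(q)/\mu$ mapping isomorphically onto a Singer subgroup. This is impossible, because the preimage of a Singer subgroup is cyclic of order $2(q+1)$, and $q+1$ is even.

So $B$ is an orbit of $Z$, and $E_B$ induces $Z$ on $B$. The kernel above centralizes $E_B$, so it also induces $Z$ on each block. By Lemmas~\ref{lem_affine} and \ref{lem_abelian} it equals $Z$. Thus $Z(E)\le Z\trianglelefteq G$, and $E$ is faithful on $O$. If $Z\ne1$, then Lemma~\ref{lem_cover} applies. The group $3.A_6$ does not occur, since its normalizer $3.S_6$ has no element of order $9$.

Assume that $O$ has cyclic type, and put $L=C_O$. Since $\iota$ normalizes $E$ and inverts $L$, Lemma~\ref{lem_cycle} applies. It shows that $C=L\,C_C(E)$, and together with Lemma~\ref{lem_cover} it identifies the action of $EL$ on $O$ with one of the examples. An element of $EL$ that is trivial on $O$ centralizes $E$. It therefore fixes all $Z$-orbits, so it lies in $Z$ and is trivial. Hence $E$ is $C$-basic.

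Assume that $O$ has dihedral type. By Theorem~\ref{thm_dihedral} and Lemma~\ref{lem_split}, it suffices to show that $Z=1$. Otherwise, take a reflection $j\in D_O$. It is an involution that fixes no translate of $B$. The group $2.M_{12}$ is its own normalizer in $S_{24}$, and the fixed-point-free involutions of $M_{12}$ lift to elements of order $4$. So $X=\PSL_2(q)$ and $j\in\GaL_2(q)/\mu$. Involutions of $\mathrm P\GaL_2(q)$ outside $\PGL_2(q)$ have fixed points, so $j$ is linear. It then both centralizes and inverts $Z$, so $\mu$ is the group of squares. A matrix representing $j$ has its square in $\mu$, so it has an eigenvalue in $\F_q$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop_block}
Let $W$ be either $C$ or a regular abelian subgroup of $G$ containing $C$. Let $R$ be the largest subgroup of $W$ that is normal in $G$, assume that $W/R$ is cyclic, and put $H=C_G(R)$. Then $H/R$ is faithful on $\Omega/R$.

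Suppose that $L$ is minimal among the subgroups with $R<L\le W$ whose orbits are blocks. Let $B$ be one of these blocks, and let $N$ be the kernel of $H$ on them. If $G_B$ acts nonsolvably on $B/R$, then $G$ has a component. Otherwise $N/R\cong S_4$, and $N'$ is a $W$-basic subgroup isomorphic to $A_4$ or $\SL_2(3)$.
\end{proposition}
\begin{proof}
The kernel of $H$ on $\Omega/R$ induces $R$ on each $R$-orbit, so it equals $R$ by Lemma~\ref{lem_abelian}. The group $G_B$ is primitive on $B/R$, and $N$ induces a normal subgroup containing the regular cyclic group $L/R$. In the nonsolvable case $N/R$ has a normal subgroup that is a product of nonabelian simple groups. As $R$ is central in $N$, this gives a component. By Theorem~\ref{thm_cyclic} two cases remain.

\emph{Case 1: $|L:R|=p$ is prime.} Let $P/R$ be the normal Sylow $p$-subgroup of $N/R$. Then $P$ is nilpotent and normal in $G$, and $P>L$ because $L$ is not normal. The center of $P$ induces a subgroup of $L$ on each block, so it is semiregular. Hence $P$ is faithful on each block, $P$ is nonabelian, and $Z(P)=R$. The kernel $P(B)$ of $P$ on $B/R$ is therefore abelian of index $p$. These kernels intersect in $R$, so two of them differ. Their intersection is central, and so $|P:R|=p^2$.

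If $p=2$, then $L$ is the only one of the three groups between $R$ and $P$ that is not of the form $P(B)$. So $L$ is normal, a contradiction. If $p$ is odd, then $O_p(P)$ is nonabelian with a cyclic subgroup of index $p$, so it has just one noncyclic maximal subgroup. But $P(B)=R\times P_u$ for $u\in B$, and $p$ divides $|R|$. So all the $P(B)$ coincide, again a contradiction.

\emph{Case 2: $|L:R|=4$ and $N$ induces $S_4$ on $B/R$.} Let $Q=O_2(N)$. Then $QR$ consists of the elements of $N$ that induce an element of the Klein four-group on every $B/R$. Let $s$ be a $2$-element generating $L$ modulo $R$, so that $s^2\in Q$. A Sylow $3$-subgroup $P$ of $N$ has no nontrivial fixed point on $Q/R_2$. We claim that $|Q:R_2|=4$.

If $Z(Q)\ne R_2$, then $Z(Q)R$ is transitive on each block, so $Q$ is abelian. Then $Q=R_2\times[Q,P]$, where $[Q,P]=[Q,PQR]$ is normal in $G$ with orbits of size $4$. The claim follows from Lemma~\ref{lem_abelian}.

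So let $Z(Q)=R_2$. Then $R_2\neq1$ and $Q$ is faithful on each block, so its kernel $Q(B)$ on $B/R$ is abelian. If the claim fails, then $Q(B)$ is nontrivial on $B_1/R$ for some block $B_1$. Being normal in $N$, it is transitive there. Thus $Q(B)R=R\times[Q(B),P]\cong R\times\Z_2^2$ is regular on $B_1$.

If $W=C$, we pass to the orbits on $B_1$ of the subgroup of index $2$ in $R$. We obtain an $8$-cycle normalizing a regular group $\Z_2^3$, contrary to Lemma~\ref{lem_affine}. If $W$ is transitive, consider the $N$-module
\[
Q/R_2=Q(B)/R_2\oplus Q(B_1)/R_2 .
\]
The two summands are absolutely irreducible of order $4$. They are paired by the commutator map, hence isomorphic. So there is exactly one further submodule $U$ of order $4$. Both components of $s^2$ are nontrivial and fixed by $s$, so $s^2R_2\in U$. As $s^2$ lies in none of the kernels $Q(\cdot)$, these take exactly two values, and $U$ is $G$-invariant. The group $W$ interchanges the two values, so $|W:L|$ is even and $s$ is a square in $W/R$. But $s$ induces an involution of $\GL(U)\cong S_3$, which is not a square. This proves the claim.

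Now $Q/R_2$ acts faithfully on every $B/R$, so its centralizer in $N$ is $QR$. Therefore $N/R\cong S_4$, and $N'$ is $A_4$ or $\SL_2(3)$. Since $N_u\cong S_3$, the point stabilizers of $N'$ have order $3$. So $N'$ acts on an orbit as on four points or on $\F_3^2\setminus\{0\}$. Its normalizer there is $S_4$ or $\GL_2(3)$, and the stabilizer of the orbit in $W$ is cyclic of order $4$ or $8$, respectively. This stabilizer induces a self-centralizing subgroup of $\Aut(N')\cong S_4$, so $N'$ is $W$-basic.
\end{proof}

\begin{lemma}\label{lem_inside}
If an edge of $\Gamma$ lies inside an orbit of $W$, then every $W$-basic subgroup $E$ is splitting.
\end{lemma}
\begin{proof}
Write the edge as $\{u,c\ell u\}$ with $\ell\in L$ and $c\in C_W(E)$. By Lemma~\ref{lem_twin}(2), $\ell\notin Z$. In each example $(EL)_u$ is transitive on $Lu\setminus Zu$, and it commutes with $c$. So $u$ is adjacent to all of $Zc\ell u$, and $Z=1$ by Lemma~\ref{lem_twin}(1). Hence $E$ is $2$-transitive on its orbits. The adjacent orbits $Lu$ and $cLu$ carry equivalent actions, and therefore all orbits do.
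\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

We keep the assumptions and notation of Section~\ref{sec_normal} until the final proof. Let $Y$ be the largest subgroup of $C$ that is normal in $G$. We begin with the Haar graphs.

\begin{proposition}\label{prop_haar}
If $\Gamma=\Haar(C,S)$, then a translate of $S$ is as in Construction~\ref{con_sum}.
\end{proposition}
\begin{proof}
We use induction on $n$. If some $C$-basic subgroup is as in Example~\ref{exa_complete}, then it is splitting and $C=L\times C_C(E)$. By Lemma~\ref{lem_split}, a translate of $S$ is $(L\setminus\{0\})+S'$, where $\Haar(C_C(E),S')$ is connected, arc-transitive and without twins. The result follows by induction. So we assume that there is no such subgroup.

Let $G^+$ be the stabilizer of $\Omega_0$, and put $H=C_{G^+}(Y)$. All components of $G$ lie in $H$, so they are $C$-basic. Suppose that $O_p(H)\not\le Y$. Apply Proposition~\ref{prop_block}, with $W=C$, to a minimal block inside an orbit of $O_p(H)Y$. The primitive group has a nontrivial normal $p$-subgroup, so $p=2$ and we obtain a $C$-basic subgroup $N'\cong\SL_2(3)$. The cyclic group $C/Z(N')$ has a direct factor of order $4$, so $8\nmid|C:Y|$. Hence $O_2(H)\le O_2(N)\le N'Y$.

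Let $E_1,\dots,E_k$ be the components, together with $N'$ if it occurs. Let $L_i,Z_i,m_i$ be their data, and put $E=E_1\cdots E_k$. We have shown that $F^*(H)\le EY$. It follows that $C_H(E)=Y$, so $H/Y$ embeds in $\prod\Aut(E_i)$. Also $L_i\cap Y=Z_i$.

On $\Omega/Y$, the orbits of each $E_i$ are minimal blocks. These block systems are distinct, since the $E_i$ commute and a $2$-transitive group of degree at least $3$ has trivial centralizer. So the subgroups $L_iY/Y$ of the cyclic group $C/Y$ meet trivially in pairs, and the $m_i$ are pairwise coprime. As $C$ induces a group of order $m_i$ on $E_i$, we obtain $|C:Y|=m_1\cdots m_k$, and $L_j$ centralizes $E_i$ for $j\ne i$.

The group $EC/Y$ is thus the direct product of the groups $E_iL_i/Z_i$, each of which is some $\PGL_d(q)$ or is $\PSL_2(11)$. Each factor is normal in its automorphism group, so $EC\trianglelefteq G^+$. A $G^+$-conjugate of $C/Y$ is a product of regular cyclic subgroups of the factors, and in each factor these form one conjugacy class. By the Frattini argument, $G^+=EC\cdot N_{G^+}(C)$.

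Let $u=(0,1)$, so that $S$ is the neighborhood of $u$. Since $C$ is transitive on $\Omega_1$,
\[
G_u=(EC)_u\,M,\qquad (EC)_u=\prod_i(E_iL_i)_u,\qquad M=N_{G^+}(C)_u .
\]
The elements of $M$ act on $\Omega_0$ as maps $x\mapsto ex+b$.

All orbits of $E_iL_i$ in one part carry equivalent actions, and the two parts differ by the automorphism induced by $\iota$. By Lemma~\ref{lem_cycle}, or directly for $\GL_2(3)$, any two automorphisms of $E_iL_i$ inverting $L_i$ differ by an inner one. So the pair of actions is the one described in the corresponding example. Consider the $(E_iL_i)_u$-orbit of a neighbor of $u$. By Lemma~\ref{lem_twin}, it is not a single point, and it is not $Z_i$-invariant if $Z_i\ne1$. It is therefore a translate of one of the listed sets $\Delta_i$. As $(E_iL_i)_u$ commutes with $L_j$ for $j\ne i$, we may translate $S$ so that $S_0=\Delta_1+\cdots+\Delta_k$ is an $(EC)_u$-orbit in $S$.

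Let $x\mapsto ex+b$ belong to $M$. Multiplication by $e$ normalizes $E_i$ in its action on $L_i$. So modulo $|L_i|$, the number $e$ is a power of the characteristic in Example~\ref{exa_trace}, of $3$ in Example~\ref{exa_11}, and of $9$ in Example~\ref{exa_14}. Hence $e\Delta_i=\Delta_i$, and $S_0+b$ is again an $(EC)_u$-orbit. Modulo $m_iC$, the group $(E_iL_i)_u$ has just two orbits, namely the image of $\Delta_i$ and its complement. They have different sizes, and neither is fixed by a nonzero translation. So $b\in m_iC$ for all $i$, that is, $b\in Y$. Since $S$ is the union of the images of $S_0$ under $M$, this completes the proof.
\end{proof}

For the next three results, we assume that \textbf{some edge lies inside $\Omega_0$, and $G$ has no splitting subgroup}. By Proposition~\ref{prop_comp} and Lemma~\ref{lem_inside}, $G$ has no components. By Proposition~\ref{prop_block} and Lemma~\ref{lem_inside},
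\begin{equation}\label{eqn_blocks}
\text{every block of cyclic type lies in an orbit of }Y.
\end{equation}
Put $H=C_G(Y)$ and $Q=O_2(H)$. The normal subgroup $H$ contains $C$, so one of its orbits contains an edge, and hence $H$ is transitive. For odd $p$ the orbits of $O_p(H)$ have cyclic type, so $O_p(H)\le Y$. Therefore
\begin{equation}\label{eqn_self}
C_H(Q)\le QY\quad\text{and}\quad Q\not\le Y .
\end{equation}
Our aim is to find an abelian normal subgroup of $G$ that is centralized by $C$ and has orbits of dihedral type.

\begin{lemma}\label{lem_odd}
Such a subgroup exists if $|Y|$ is odd.
\end{lemma}
\begin{proof}
Choose a nontrivial elementary abelian normal $2$-subgroup $A$ of $G$ with orbits as small as possible. They have dihedral type by \eqref{eqn_blocks}. Suppose that $C$ does not centralize $A$. By Lemmas~\ref{lem_affine} and \ref{lem_abelian}, the orbits have size $4$ or $8$. We shall produce a splitting subgroup, which is a contradiction.

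\emph{Step 1: $A$ is semiregular, $H$ induces $\GL(A)$ on $A$, and $C$ induces a $2$-group.} If the orbits have size $4$, then $A$ is semiregular, and $G$ is irreducible on $A$ by the choice of $A$. Every reflection that fixes an orbit centralizes $A$. Hence so does $\sigma^2$, and $\sigma$ induces an involution. The assertions follow.

Let the orbits have size $8$. There are no blocks of size $4$, since otherwise $z$ would lie in an elementary abelian normal subgroup fixing all of them. Let $\bar A$ be the group induced by $A$ on an orbit $B$. Then $\bar A$ has no $G_B$-invariant subgroup of order $4$. The kernel $N$ of $H$ on $\Omega/A$ contains $\rho$, which acts nontrivially on $\bar A$. If $G_B$ is irreducible on $\bar A$, it follows that $N$ induces $\GL_3(2)$.

Otherwise $G_B$ fixes a subgroup $A_1$ of order $2$ and is irreducible on $\bar A/A_1$. The orbits of $A_1$ have dihedral type, so $\rho$ permutes them in a $4$-cycle. Thus $N$ induces $S_3$ on $\bar A/A_1$. An $N$-invariant complement to $A_1$ would be unique, hence $G_B$-invariant. So every nontrivial $N$-invariant subgroup of $\bar A$ contains $A_1$.

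In both cases $A$ is semiregular by Lemma~\ref{lem_twin}, because $A_u\trianglelefteq N$. In the second case $C_A(N)$ has order $2$, contrary to the choice of $A$. So $H$ induces $\GL_3(2)$. The image of $C$ is cyclic and contains that of $\rho$, so its order is $2$ or $4$. Moreover,
\begin{equation}\label{eqn_eight}
4\nmid|\Omega/A|\quad\text{if }|A|=8 .
\end{equation}

\emph{Step 2: $Q=A$.} The group $Q$ centralizes $A$. The kernel of $C_H(A)$ on $\Omega/A$ is elementary abelian with the same orbits as $A$, so it is semiregular as in Step~1, and equals $A$. For any block $B$ of dihedral type we have $G=G_BC$. So the image of $G_B$ in $\GL(A)$ has $2$-power index, and is irreducible.

Suppose that $Q\ne A$. A minimal normal subgroup of $G/A$ inside $Q/A$ has orbits of size $2$ or $4$ on $\Omega/A$, by Lemma~\ref{lem_affine}. If the size is $4$, then $|A|=4$, and $\rho$ is a square in $C$ and so centralizes $A$. If in addition the action on such an orbit is imprimitive, then $\rho$ fixes the smaller blocks. So there is a system of blocks $B$ with the following property, where $N$ denotes the kernel of $Q$ on it:
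\begin{enumerate}
\item[(a)] $|B/A|=2$ and $N\ne A$; or
\item[(b)] $|A|=|B/A|=4$, the group $G_B$ induces $S_4$ on $B/A$, and $\rho\in N$.
\end{enumerate}
In both cases $N/A$ is elementary abelian. Also, either $Z(N)$ is transitive on each block and $N$ is abelian, or $Z(N)=A$. In the latter event $N$ is faithful on $B$, and its kernel $N(B)$ on $B/A$ is abelian. Note that $|N'|\ne2$, by the irreducibility of $A$.

Consider (a). If $N$ is nonabelian, then two of the groups $N(B)$ differ. So $|N:Z(N)|=4$ and $|N'|=2$, which is impossible. Hence $N$ is abelian, and it is elementary abelian because $G_B$ is irreducible on $A$. By Lemma~\ref{lem_affine}, $|A|=4$. The kernel $H_0$ of $H$ on the blocks contains $\rho$, and $C_{H_0}(A)=N$ does not. So $H_0/N\cong S_3$. The fixed points in $N$ of the subgroup of order $3$ of $H_0/N$ form a normal subgroup of $G$ with orbits of size $2$. This contradicts the choice of $A$.

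Consider (b), and put $U=N/N(B)\cong\Z_2^2$. A reflection fixing an $A$-orbit in $B$ centralizes $A$ and induces a transposition on $B/A$. So the image of $G_B$ in $\GL(U)\times\GL(A)$ contains $S_3\times\Z_3$, and $G_B$ is irreducible on $\Hom(U,A)$. If $N$ is abelian, then squaring on $B$ defines a $G_B$-invariant element of $\Hom(U,A)$. It is nonzero because $\rho\in N$, a contradiction. So $Z(N)=A$, and commutation embeds $N(B)/A$ in $\Hom(U,A)$. Since $|N'|\ne2$, we have $N(B)\ne A$, and hence $|N(B)|=64$. But $N(B)$ is normal in the kernel of $H$ on the blocks, which induces $S_4$ on each $B_1/A$. So the abelian group $N(B)$ is faithful and transitive on some block $B_1$ of size $16$, a contradiction.

\emph{Step 3: a splitting subgroup.} By \eqref{eqn_self}, $C_H(A)=AY$ and $H/AY\cong\GL(A)$. By Step~1 and \eqref{eqn_eight}, $AY$ has at most two orbits. If $|A|=8$, then $AY$ is transitive, because $H/AY$ is perfect. So $H=Y\times\AGL_3(2)$, and $H'$ is splitting.

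If $|A|=4$, then $H/A$ is a central extension of $S_3$, so $H'\cong A_4$. On the set of $A$-orbits inside an $AY$-orbit, $H'/A$ acts by elements of $Y$. A reflection fixing one of these $A$-orbits inverts $Y$ and centralizes $H'/A\le\GL(A)$. So this action is trivial. Thus $H'$ has orbits of size $4$ and is splitting.
\end{proof}

\begin{lemma}\label{lem_even}
If $|Y|$ is even, then the orbits of $Z(H)$ have dihedral type.
\end{lemma}
\begin{proof}
Here $z$ is central in $G$.

\emph{Step 1: $|C:Y|$ is a power of $2$.} Suppose that the involutions of $Z(Q)$ generate a group with orbits of size $8$. Then $\rho$ induces a double transposition on the four $\la z\ra$-orbits in each of these, so $\rho\in Q$. But an element of order $4$ cannot centralize a regular elementary abelian group. Hence $Z(Q)$ is semiregular, and $Q$ is faithful on each orbit.

Write $C=C_2\times C_1$ with $|C_1|$ odd, and put $Q_0=C_Q(C_2)$. By \eqref{eqn_blocks} and \eqref{eqn_self}, each orbit of $QC_2$ consists of two $C_2$-orbits. On it, $Q_0$ is faithfully represented in $C_2\wr\Z_2$. If $Q_0$ is abelian, then it has rank at most $2$ and contains $z$. So $C_1$ fixes its involutions, and hence centralizes it.

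If $Q_0$ is nonabelian, then $Z(Q_0)$ is its intersection with the diagonal copy of $C_2$, and is cyclic. A reflection fixing the orbit acts as $(x,i)\mapsto(-x,1-i)$ in suitable coordinates. So it centralizes $C_2\wr\Z_2$ modulo the diagonal. The number of orbits is odd, so every reflection fixes one. Thus $D$ centralizes $Q_0/Z(Q_0)$, and again $C_1$ centralizes $Q_0$. By the $P\times Q$ lemma and \eqref{eqn_self}, $C_1\le Y$.

\emph{Step 2: an algebra of invariant matrices.} Since $Y\ne C$, we have $4\mid n$. Regard the elements of $\Q[G]$ as $\Omega\times\Omega$ matrices. Let $\varepsilon\in\Q[C]$ be the idempotent belonging to the faithful characters of $C$, and put $V=\varepsilon\Q^\Omega$. Every prime divisor of $n$ divides $|Y|$, so $\varepsilon$ is also the idempotent of the faithful characters of $Y$. In particular it commutes with $G$.

Let $\zeta$ be a primitive $n$-th root of unity, and put $\K=\Q(\zeta+\zeta^{-1})$. The rational $D$-invariant matrices $M=\varepsilon M$ form an algebra
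\[
\Q(\zeta)\oplus\Q(\zeta)\iota\cong M_2(\K).
\]
The first summand records the entries at pairs of vertices in the same $C$-orbit. For a symmetric matrix, this component lies in $\K$ and is half the trace in $M_2(\K)$.

Let $\cF$ be the $\Q$-span of the matrices $\varepsilon\sum_{g\in G}(h+h^{-1})^g$ with $h\in H$. It is a subalgebra of $M_2(\K)$, and it is a product of abelian number fields. Its elements are symmetric and $G$-invariant, and they commute with all $H$-invariant matrices. We claim that $\cF\not\subseteq\K$.

By \eqref{eqn_blocks}, a $G$-invariant element of $\K$ is supported on pairs lying in one $Y$-orbit. On the other hand, all subgroups of $Y$ are normal in $G$, so Lemma~\ref{lem_twin}(1) shows that
\begin{equation}\label{eqn_orbital}
\text{an $H$-orbit on arcs joins a vertex to at most one vertex of each $Y$-orbit.}
\end{equation}
Choose $c\in C$ such that $(u,cu)$ is an arc for $u\in\Omega_0$. Using $\iota$, we see that it is an arc for all $u$. By connectedness, $c\notin Y$. Let $\psi$ be a faithful character of $Y$. On the $\psi$-eigenspace of $Y$,
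\[
\sum_{y\in Y}\overline{\psi(y)}\sum_{g\in G}\bigl(yc+(yc)^{-1}\bigr)^g=2|Y|\sum_{h\in H}c^h .
\]
The last sum is a positive combination of at most two $H$-orbits on arcs. Within $Ycu$, it joins $u$ to $cu$ and to at most one other vertex, and this vertex is not $zcu$ by Lemma~\ref{lem_twin}(1). So on the eigenspace its entry between the orbits $Yu$ and $Ycu$ is nonzero. This proves the claim.

\emph{Step 3: $\cF$ contains a nonzero element of trace $0$.} The algebra $\K\cF$ is commutative and semisimple, of dimension $2$ over $\K$. If it is a field, then its nontrivial $\K$-automorphism $x\mapsto\bar x$ preserves the normal field $\cF$, and we take $x-\bar x$ with $x\in\cF\setminus\K$. So let $\K\cF=\K\times\K$. If $\cF$ is not a field, it contains $(1,-1)$.

Otherwise the two projections are distinct embeddings of $\cF$ with the same image. They differ by an automorphism $\tau\ne1$ of $\cF$. The group $G/H$ acts faithfully on the cyclotomic field $\mathbb L=\varepsilon\Q[Y]$, and its fixed field $\mathbb L_0$ lies in $\cF\cap\K$. Now $V$ is a module over $\mathbb L\otimes_{\mathbb L_0}\cF$. The group $G$ permutes the simple factors of this algebra transitively, so $V$ is free over it. Hence $[\cF:\mathbb L_0]$ divides $\dim_{\mathbb L}V=2|C:Y|$, which is a power of $2$. So $\tau$ has even order, and there is $x\ne0$ with $\tau(x)=-x$. This element has trace $0$.

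\emph{Step 4: a central element.} Let $M$ be the matrix found in Step~3. Its support is a $G$-invariant graph joining $\Omega_0$ to $\Omega_1$. Being connected by a walk of even length in this graph defines blocks of cyclic type. By \eqref{eqn_blocks}, the row of $M$ at $u\in\Omega_0$ is therefore supported on one orbit $Yu'\subseteq\Omega_1$. The group $H_u$ fixes this row and acts on $Yu'$ by elements of $Y$. No nontrivial element of $Y$ fixes a nonzero vector of $V$, so $H_u$ fixes $u'$.

Hence $t:hu\mapsto hu'$ is a permutation of $\Omega$ centralizing $H$, and $M\in\mathbb L^*t$ up to transposition. So $\varepsilon t$ commutes with every $H$-invariant matrix. If $P$ is the matrix of an $H$-orbit on arcs, then $\varepsilon\,tPt^{-1}=\varepsilon P$. Both $P$ and $tPt^{-1}$ have the property in \eqref{eqn_orbital}, and the elements $\varepsilon y$ with $y\in Y$ are nonzero and distinct. So $tPt^{-1}=P$. Therefore $t\in\Aut(\Gamma)=G$, and then $t\in Z(H)$. This completes the proof.
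\end{proof}

\begin{proposition}\label{prop_normal}
The group $G$ has a regular abelian normal subgroup containing $C$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem_odd} and \ref{lem_even}, there is an abelian normal subgroup $R_0$ that is centralized by $C$ and has orbits of dihedral type. Then $W=R_0C$ is abelian and regular. Its largest subgroup $R$ that is normal in $G$ contains $R_0$, so $W/R$ is cyclic. If $R\ne W$, then Proposition~\ref{prop_block} gives a component or a $W$-basic subgroup, and the latter is splitting by Lemma~\ref{lem_inside}. Neither exists, so $R=W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $\Sigma$ be as in the theorem. Then $\Sigma[\overline{K_b}]$ is arc-transitive. If $\Sigma$ is a cyclic Haar graph, then so is $\Sigma[\overline{K_b}]$. If $\Sigma$ is a Cayley graph of $\Z_a$ or $\Z_a\times\Z_2$, then $\Sigma[\overline{K_b}]$ is a Cayley graph of $\Z_{ab}$ or $\Z_{ab}\times\Z_2$. When its order is even, this group has a cyclic subgroup $C$ of index $2$. Together with $x\mapsto w-x$, where $w\notin C$, this subgroup generates a regular dihedral group of automorphisms. This proves sufficiency.

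Conversely, every connected arc-transitive dihedrant has the form $\Sigma[\overline{K_b}]$, where $\Sigma$ is connected, arc-transitive and without twins. According to the type of the twin classes, $\Sigma$ is a dihedrant or a circulant. By repeated use of Theorem~\ref{thm_circ}, a circulant $\Sigma$ is as in Construction~\ref{con_prod} with $W$ cyclic. A Haar graph $\Sigma$ is covered by Proposition~\ref{prop_haar}.

It remains to show that a dihedrant $\Sigma$ of order $2n$ with an edge inside $\Omega_0$ is as in Construction~\ref{con_prod}. We use induction on $n$. If there is no splitting subgroup, then Proposition~\ref{prop_normal} gives the result with $k=0$. Otherwise $\Sigma$ is complete, or $\Sigma=K_m\times\Sigma'$ as in Lemma~\ref{lem_split}. The graph $\Sigma'$ is connected, arc-transitive and without twins. Either $C$ is transitive on it, or it is a dihedrant with an edge inside a $C$-orbit. In both cases $\Sigma'$ is as in Construction~\ref{con_prod}, for a group $W'$ having an element whose order is that of $\sigma$ on $\Sigma'$. Since $D$ is transitive on $K_m$, the order of $\sigma$ on $K_m$ divides $m$. Hence $\Z_m\times W'$ has an element of order $n$. This completes the proof of Theorem~\ref{thm_main}.
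\end{proof}

\section{Applications}\label{sec_app}

\subsection{Non-bipartite dihedrants}
The graphs of Construction~\ref{con_sum} are bipartite. So the first paragraph of the last proof gives the following.

\begin{corollary}
A non-bipartite connected arc-transitive dihedrant of order $2n$ is a Cayley graph of $\Z_{2n}$ or $\Z_n\times\Z_2$. In particular, it is a circulant if $n$ is odd.
\end{corollary}

\subsection{Cyclic Haar graphs and configurations}
Every edge of a cyclic Haar graph is reversed by a reflection, so edge-transitivity implies arc-transitivity. The twin classes are the orbits of the group of periods of $S$. Proposition~\ref{prop_haar} therefore describes the connection sets themselves.

\begin{corollary}\label{cor_haar}
A connected graph $\Haar(\Z_n,S)$ is edge-transitive if and only if a translate of $S$ is the preimage, under reduction modulo a divisor of $n$, of a set in Construction~\ref{con_sum}.
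\end{corollary}

A \emph{cyclic configuration} has the elements of $\Z_n$ as points and the translates of a set $S$ as lines, where $|S|\ge3$ and two points lie on at most one line. Equivalently, $\Haar(\Z_n,S)$ has no $4$-cycles.

\begin{corollary}
A connected cyclic configuration is flag-transitive if and only if one of the following holds, up to an affine permutation of $\Z_n$.
\begin{enumerate}
\item $S$ is an orbit of a group of affine permutations of $\Z_n$.
\item $n=q^2+q+1$, and $S$ is a Singer difference set.
\item $n=q^2-1$, and $S=\{x\in\F_{q^2}^*:\Tr(x)=1\}$.
\item $n=14$ and $S=\{0,1,9,11\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
There are no twins, so we apply Proposition~\ref{prop_haar}. If $k=0$, we have (1). A sum of two sets of size at least $2$ gives a $4$-cycle. So if $k\ge1$, then $S=\Delta_1$, and $L_1=\Z_n$ by connectedness. Examples~\ref{exa_complete} and \ref{exa_11} have $4$-cycles. In Example~\ref{exa_trace}, two independent vectors have $q^{d-2}|\mu|$ or $(q^{d-2}-1)/(q-1)$ common neighbors, for trace $1$ and trace $0$ respectively. This leaves (2)--(4). The converse follows from Construction~\ref{con_sum}.
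\end{proof}

As a check on the list, the sets $\Delta$ of size $4$ in Examples~\ref{exa_complete}--\ref{exa_14} give exactly five graphs, with $n=5,7,13,14,15$. These are the five sporadic graphs of valency four found in \cite{KKM}.

\section{Concluding remarks}

We have shown that the arc-transitivity of a connected dihedrant is always explained by affine maps, twins, complete direct factors, linear groups containing a Singer cycle, and the two small groups of Examples~\ref{exa_11} and \ref{exa_14}. Several questions are left open. A graph may arise from Constructions~\ref{con_sum} and \ref{con_prod} in more than one way, and we have not enumerated the isomorphism classes. Our arguments use arc-transitivity, so they do not cover dihedrants that are only edge-transitive. Finally, the reflections are used in Lemma~\ref{lem_abelian} and throughout Section~\ref{sec_proof}, and a substitute for them would be needed to classify all arc-transitive bicirculants.

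\end{document}
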